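\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{The Oscillatory Phase of a Dissipative Rydberg Lattice: Roles of Dimension and Spontaneous Emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a driven lattice of two-level Rydberg superatoms in which spontaneous emission is the only source of noise. Mean-field theory predicts an oscillatory phase, which simulations of short chains do not show. We prove that this phase is absent from the exact quantum dynamics in one dimension, for all occupancies, on-site interactions, laser parameters and initial states. The time derivative of a local observable is $O(1/\sqrt{\ln t})$, uniformly in the system size, for Rydberg interactions of any strength that decay as $r^{-\alpha}$ with $\alpha>2$. For short-range interactions, an oscillation of given period dies at least as a power of time. In any dimension, the number of coherent oscillations is at most proportional to the number of sites, and persistent oscillation forces the summed spatial correlations to diverge. The proofs rest on an exact photodetection identity from which the Rydberg interaction drops out. We also obtain the mean-field boundary of the oscillatory phase in closed form. The mean-field order-parameter exponent is found to be $1/2$ at every interaction strength above the ordering threshold.
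\end{abstract}
\maketitle

\section{Introduction}

Rydberg atoms combine strong interactions with controllable driving and decay, which makes them a natural setting for phases that have no equilibrium analogue. One such phase has populations that oscillate indefinitely under a constant drive. Lee, H\"affner and Cross \cite{Lee} found it, together with a uniform and an antiferromagnetic phase, in the mean-field theory of a two-level Rydberg lattice. Related oscillations appear in other mean-field models \cite{Qian,He} and have been observed in Rydberg vapors \cite{Wadenpfuhl,Wu}, where they are described as continuous time crystals.

Indu, Biswas and Dasgupta \cite{Indu} extended the lattice model to several bosons per site and showed that the on-site interaction tunes the mean-field dynamics through all three phases. They located the oscillatory phase numerically and fitted an order-parameter exponent that varies with the Rydberg interaction. Their quantum simulation of an eight-site chain showed no oscillatory phase, which they attributed to the small number of sites. Whether a long chain can oscillate was left open.

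There are reasons to expect that it cannot. A Gaussian treatment of fluctuations around the limit cycle of a related spin model diverges in low dimensions \cite{Chan}. For classical finite-range particle systems on a line, Mountford \cite{Mountford} and Ram\'irez and Varadhan \cite{RV} proved that every limit point of the evolution is stationary. No such statement holds for all quantum master equations, since dynamical symmetries can protect oscillations in a dissipative chain \cite{Buca}. The quantum no-go theorems of Refs.~\cite{WO,Ogami} assume equilibrium or detailed balance, and do not apply to a driven lattice.

The classical proofs use the fact that noise hides a slight speeding up of the dynamics. Spontaneous emission raises a specific obstacle to this idea. It supplies only one jump operator $\sigma_j$ per site, and the Rydberg interaction lies outside the span of $1$, $\sigma_j$, $\sigma_j^\dagger$ and $\sigma_j^\dagger\sigma_k$. This is the condition under which quantum error correction can protect a Hamiltonian signal against the noise \cite{DD,Zhou}. An argument that compares the Hamiltonian with the noise at a single instant is therefore not enough.

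In the present work we overcome this obstacle by following the emitted light over a finite time. We show that, for a suitably displaced photodetector, the probability of recording no click is an explicit product of population operators, whatever the Rydberg interaction. This identity controls the response of the lattice to the interaction. We combine it with the classical speed-up idea and a logarithmic cutoff of Mermin--Wagner type \cite{MW,Pfister}, and so exclude the oscillatory phase in one dimension for all parameters. The result covers the nearest-neighbor model of Refs.~\cite{Lee,Indu}, as well as full van der Waals and $r^{-3}$ tails.

Section II defines the model, and Sec.~III states the results for the exact dynamics. The photodetection identity and its consequences are derived in Sec.~IV. One-dimensional arrays are treated in Sec.~V and general lattices in Sec.~VI. In Sec.~VII we find the mean-field phase boundaries and critical exponent. Section VIII is a summary.

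\section{Model Hamiltonian and Dynamical Equations}

Each site $j$ of a finite set $\Lambda$ holds $N_j$ bosons, which form a superatom with states $|G\rangle_j$ and $|E\rangle_j$. We write $\sigma_j=|G\rangle\langle E|_j$ and $n_j=\sigma_j^\dagger\sigma_j$. As shown in Ref.~\cite{Indu}, the on-site interaction $U$ only shifts the detuning, so that
\begin{equation}
H=\sum_j h_j+\sum_{j<k}V_{jk}n_jn_k,\qquad
h_j=-\Delta_jn_j+\frac{\Omega_j}{2}(\sigma_j+\sigma_j^\dagger),\qquad
\Delta_j=\Delta+U(N_j-1).
\end{equation}
The real couplings $V_{jk}=V_{kj}$, with $V_{jj}=0$, may have either sign. The real Rabi frequencies may depend on the site, which allows for the collective enhancement $\Omega_j\propto\sqrt{N_j}$.

Every site decays at the rate $\gamma>0$. Observables evolve as $e^{t\cL}A$, where $\cL=\sum_j\cS_j+\sum_{j<k}\cI_{jk}$ and
\begin{equation}
\cS_jA=i[h_j,A]+\gamma\Big(\sigma_j^\dagger A\sigma_j-\tfrac12\{n_j,A\}\Big),\qquad
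\cI_{jk}A=iV_{jk}[n_jn_k,A].
\end{equation}
The state at time $t$ is $\rho_t$, and $\langle A\rangle_t=\Tr\rho_tA$. The initial state is arbitrary.

In Secs.~III--VI we choose the unit of time so that
\begin{equation}
\gamma\le1,\qquad|\Delta_j|\le1,\qquad|\Omega_j|\le1,\qquad\sum_k|V_{jk}|\le1\quad\text{for all }j. \label{units}
\end{equation}
This is no restriction on bounded parameters, since strong driving or interaction simply corresponds to small $\gamma$. The letter $C$ denotes numerical constants, which may change from line to line. They depend on no parameter of the model.

We call the array \emph{one-dimensional} if the sites can be given coordinates $x_j\in\{0,1,2,\dots\}$, with at most $w$ sites for each value, such that in the chosen units
\begin{equation}
\sum_k|V_{jk}|\,(1+|x_j-x_k|)\le1\quad\text{for all }j. \label{oneD}
\end{equation}
For a chain or a ring, $x_j$ is the distance from a reference site and $w=2$. Ladders and strips have larger $w$. Interactions bounded by a multiple of $r^{-\alpha}$ satisfy Eq.~\eqref{oneD}, in a unit independent of the system size, when $\alpha>2$. We call the interaction \emph{short-ranged} if $V_{jk}=0$ for $|x_j-x_k|>1$. Any finite range can be reduced to this case by coarsening the coordinate.

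To measure the extent of an observable, let $d_j(A)$ be the maximum of $\|[P,A]\|$ over operators $P$ on site $j$ with $\|P\|\le1$. We set
\begin{equation}
|A|_{\rm lin}=\sum_j(1+x_j)\,d_j(A),\qquad |A|_{\rm exp}=\sum_je^{x_j}d_j(A).
\end{equation}
For an observable with fixed support, neither quantity depends on $\Lambda$.

\section{Dynamics of the System}

\subsection{One-dimensional arrays}

\begin{theorem}\label{t1}
In a one-dimensional array, for every initial state, every Hermitian $A$ and all $t\ge16$,
\begin{equation}
\Big|\frac{d}{dt}\langle A\rangle_t\Big|\le C\sqrt{\frac{w}{\gamma^3\ln t}}\;\|A\|+\frac{C}{\sqrt t}\,|A|_{\rm lin}.
\end{equation}
\end{theorem}

The reference site can be placed anywhere on a chain. The bound therefore holds for the population of every site, and hence for the two sublattice populations.

\begin{corollary}
Consider an infinite chain with bounded $\Delta_j$ and $\Omega_j$, and with $|V_{jk}|\le{\rm const}\,|j-k|^{-\alpha}$ for some $\alpha>2$. Every limit point of $\rho_t$ as $t\to\infty$, in the sense of local expectation values, is a steady state. In particular, there is no nonconstant time-periodic state. If the steady state is unique, it attracts every initial state.
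\end{corollary}

\begin{proof}
For such interactions and local $A$, the finite-volume observables $e^{t\cL}A$ converge in norm as $\Lambda$ grows, and the limit defines a semigroup on the quasi-local observables \cite{NVZ}. Theorem~\ref{t1} is uniform in $\Lambda$. It therefore gives $\langle A\rangle_{t+s}-\langle A\rangle_t\to0$ in the infinite chain, for each fixed $s$. If $\rho_{t_i}\to\rho$ with $t_i\to\infty$, it follows that $\rho(e^{s\cL}A)=\rho(A)$. The last claim follows from the compactness of the set of states.
\end{proof}

An oscillation with a definite period obeys a stronger bound. Its amplitude is measured by the contrast
\begin{equation}
K_n(t)=2^{-n}\sum_{i=0}^n(-1)^i\binom ni\langle A\rangle_{t+i\tau}.
\end{equation}
If $\langle A\rangle_t=a_0+a\cos(\pi t/\tau+\phi)$, then $K_n(t)=a\cos(\pi t/\tau+\phi)$ for every $n\ge1$.

\begin{theorem}\label{t2}
Consider a one-dimensional array with short-ranged interactions, and let $\tau\ge1$. There is an integer $b\ge2$ with $\ln b\le Cw\tau^2/\gamma^3$ such that, for every initial state, every Hermitian $A$ and all $t\ge b^n$,
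\begin{equation}
|K_n(t)|\le2^{-n}\big(\|A\|+C\tau|A|_{\rm exp}\big).
\end{equation}
\end{theorem}

With $n=\lfloor\ln t/\ln b\rfloor$, the contrast over a window of logarithmic length is thus $O(t^{-\eta})$, where $\eta\ge\gamma^3/(Cw\tau^2)$.

\subsection{Arbitrary dimension}

\begin{theorem}\label{t3}
On any array satisfying Eq.~\eqref{units}, for every initial state, every Hermitian $A$ and all $t\ge2$,
\begin{equation}
\Var_t(A)\equiv\langle A^2\rangle_t-\langle A\rangle_t^2\ \ge\ \frac{\gamma^3t}{C|\Lambda|}\Big(\frac{d}{dt}\langle A\rangle_t\Big)^2. \label{var}
\end{equation}
Every eigenvalue $\lambda$ of $\cL$ with $|\mathrm{Re}\,\lambda|\le1/2$ satisfies
\begin{equation}
|\mathrm{Re}\,\lambda|\ge\frac{\gamma^3|\lambda|^2}{C|\Lambda|}. \label{spec}
\end{equation}
\end{theorem}

\section{Origin of the Damping}

Throughout this section we fix a final time $t$ and a Hermitian $A$. For $0\le s\le t$ we define
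\begin{equation}
A_s=e^{(t-s)\cL}A,\qquad B_j=[\sigma_j,A_s],\qquad e_j(s)=\big(\Tr\rho_sB_j^\dagger B_j\big)^{1/2}.
\end{equation}
Note that $[\sigma_j^\dagger,A_s]=-B_j^\dagger$. The responses to an operator $O$ and to a superoperator $\mathcal K$ are
\begin{equation}
\chi_s(O)=\Tr\rho_s[O,A_s],\qquad r_s(\mathcal K)=\Tr\rho_s\mathcal KA_s.
\end{equation}
Since $\cL$ commutes with $e^{s\cL}$,
\begin{equation}
r_s(\cL)=\frac{d}{dt}\langle A\rangle_t\qquad\text{for every }s. \label{speed}
\end{equation}
Our aim is to bound the response to each term of $\cL$ by the quantities $e_j$.

\subsection{Emission and variance}

Direct expansion gives Lindblad's dissipation identity \cite{Lindblad},
\begin{equation}
\cS_j(XY)-(\cS_jX)Y-X\cS_jY=\gamma[\sigma_j^\dagger,X][Y,\sigma_j]. \label{diss}
\end{equation}
The corresponding expression for $\cI_{jk}$ vanishes. Taking $X=Y=A_s$, we find $\frac{d}{ds}\Tr\rho_sA_s^2=\gamma\sum_je_j^2$. Because $\Tr\rho_0A_0^2\ge\langle A\rangle_t^2$, this integrates to
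\begin{equation}
\gamma\int_0^t\sum_je_j(s)^2\,ds\le\Var_t(A)\le\|A\|^2. \label{bessel}
\end{equation}
Equation \eqref{diss} also gives, for any operator $O$,
\begin{equation}
\cS_j[O,A_s]-[\cS_jO,A_s]-[O,\cS_jA_s]=\gamma\big(B_j^\dagger[O,\sigma_j]-[\sigma_j^\dagger,O]B_j\big). \label{leib}
\end{equation}

For $Z\ge0$ and any operator $X$, the Cauchy--Schwarz inequality yields
\begin{equation}
|\Tr ZXB_j|,\ |\Tr ZB_j^\dagger X|\ \le\ \|X\|\,(\Tr Z)^{1/2}(\Tr ZB_j^\dagger B_j)^{1/2}. \label{cs}
\end{equation}
Now $[n_j,A_s]=\sigma_j^\dagger B_j-B_j^\dagger\sigma_j$, and the dissipative part of $\cS_jA_s$ equals $-\frac\gamma2(\sigma_j^\dagger B_j+B_j^\dagger\sigma_j)$. Hence, for every operator $P$ on site $j$,
\begin{equation}
|\chi_s(P)|\le C\|P\|e_j(s),\qquad|r_s(\cS_j)|\le Ce_j(s). \label{single}
\end{equation}
The interaction cannot be treated in this way. The commutator $[n_jn_k,A_s]$ contains terms such as $XB_j\sigma_k$, in which $B_j$ acts after an emission at site $k$, and Eq.~\eqref{cs} does not bound these by $e_j$.

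\subsection{Evolution without clicks}

Fix two sites $j\ne k$ and a time $T\in[2,t]$. For $T-2\le u\le T$ and $l\in\{j,k\}$, define
\begin{equation}
c(u)=1-e^{-\gamma(T-u)},\qquad\beta_l=-\frac{i\Omega_lc}{2\gamma},\qquad M_l=\sigma_l-\beta_l,\qquad p_l(u)=\exp\Big(-\gamma\int_u^T|\beta_l|^2\Big),
\end{equation}
and
\begin{equation}
O(u)=p_jp_k\,(1-cn_j)(1-cn_k).
\end{equation}
We have $c\le2\gamma$, $|\beta_l|\le1$, $e^{-2}\le p_l\le1$, $\|M_l\|\le2$ and $\|O\|\le1$. For $u\le T-1$ we also have $c\ge\gamma/2$.

The operator $M_l$ describes a detector that sees the fluorescence of site $l$ mixed with a local oscillator \cite{WM}. The next lemma says that $O(u)$ gives the probability that neither detector clicks between $u$ and $T$. The detectors are only a device for the proof, and the dynamics is not changed.

\begin{lemma}\label{l1}
For any couplings $V_{jk}$, one has $O(T)=1$ and
\begin{equation}
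\dot O+\cL O-\gamma\sum_{l=j,k}M_l^\dagger OM_l=0.
\end{equation}
\end{lemma}

\begin{proof}
The operator $O$ commutes with all the $n$'s, so every interaction term annihilates it. It is therefore enough to check each factor separately. We drop the site index and set $Y=i(\sigma-\sigma^\dagger)$. Using $n\sigma=\sigma^\dagger n=0$, we obtain
\begin{equation}
\cS n=\frac\Omega2Y-\gamma n,\qquad
M^\dagger(1-cn)M=n-\frac{c\Omega}{2\gamma}Y+|\beta|^2(1-cn). \label{one}
\end{equation}
The terms in $Y$ cancel in the combination
\[
\cS(1-cn)-\gamma M^\dagger(1-cn)M=\gamma(c-1)n-\gamma|\beta|^2(1-cn).
\]
Since $\dot c=\gamma(c-1)$ and $\dot p=\gamma|\beta|^2p$, the right side equals $-p^{-1}\frac{d}{du}[p(1-cn)]$.
\end{proof}

Let $\cU_{v,u}$ be the propagator of the equation
\begin{equation}
\dot Z=\cL_*Z-\gamma\sum_{l=j,k}M_lZM_l^\dagger,
\end{equation}
where $\cL_*$ is the generator acting on states. We have $\sigma Z\sigma^\dagger-MZM^\dagger=\bar\beta\sigma Z+\beta Z\sigma^\dagger-|\beta|^2Z$. The right side of the equation thus has the form $\Gamma Z+Z\Gamma^\dagger+\gamma\sum_{m\ne j,k}\sigma_mZ\sigma_m^\dagger$ for some operator $\Gamma(u)$, so $\cU_{v,u}$ is completely positive. Duhamel's formula,
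\[
\rho_v=\cU_{v,s}\rho_s+\gamma\sum_{l=j,k}\int_s^v\cU_{v,u}\big(M_l\rho_uM_l^\dagger\big)\,du,
\]
is then a sum of positive operators. It follows that
\begin{equation}
\cU_{v,u}\rho_u\le\rho_v,\qquad\gamma\int_{T-2}^v\cU_{v,u}\big(M_j\rho_uM_j^\dagger\big)\,du\le\rho_v. \label{dom}
\end{equation}

\begin{lemma}\label{l2}
Let $Z\ge0$ and $Z_v=\cU_{v,u}Z$. With $B_l$ evaluated at time $v$,
\begin{equation}
\big|\Tr Z[O(u),A_u]\big|\le4\gamma\sum_{l=j,k}\int_u^T(\Tr Z_v)^{1/2}(\Tr Z_vB_l^\dagger B_l)^{1/2}\,dv.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(v)=\Tr Z_v[O(v),A_v]$, so that $\Phi(T)=0$. By Lemma~\ref{l1} and $\dot A_v=-\cL A_v$,
\[
\dot\Phi=\Tr Z_v\Big(\cL[O,A_v]-[\cL O,A_v]-[O,\cL A_v]+\gamma\sum_l\big([M_l^\dagger OM_l,A_v]-M_l^\dagger[O,A_v]M_l\big)\Big).
\]
The first three terms are given by Eq.~\eqref{leib}, and only the sites $j$ and $k$ contribute. For the remaining terms we use
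\begin{equation}
[M_l^\dagger OM_l,A_v]-M_l^\dagger[O,A_v]M_l=M_l^\dagger OB_l-B_l^\dagger OM_l. \label{sand}
\end{equation}
Adding the two contributions gives
\[
\dot\Phi=\gamma\sum_l\Tr Z_v\big(OM_l^\dagger B_l-B_l^\dagger M_lO\big).
\]
Now apply Eq.~\eqref{cs} with $\|M_lO\|\le2$ and integrate from $u$ to $T$.
\end{proof}

\subsection{Response to the Rydberg interaction}

\begin{lemma}\label{l3}
For $j\ne k$ and $2\le T\le t$, let $\cE=\int_{T-2}^T(e_j+e_k)\,du$. Then
\begin{equation}
\int_{T-2}^{T-1}\Big(|r_u(\cI_{jk})|+|r_u([\cS_j,\cI_{jk}])|\Big)du\le\frac C\gamma|V_{jk}|\,\cE.
\end{equation}
\end{lemma}

\begin{proof}
First take $Z=\rho_u$ in Lemma~\ref{l2}. The first inequality of Eq.~\eqref{dom} gives $|\chi_u(O)|\le4\gamma\cE$. We expand
\[
O/(p_jp_k)=1-cn_j-cn_k+c^2n_jn_k,
\]
and use Eq.~\eqref{single} together with $c\ge\gamma/2$. This yields
\begin{equation}
\int_{T-2}^{T-1}|\chi_u(n_jn_k)|\,du\le\frac C\gamma\cE. \label{nn}
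\end{equation}
Since $r_u(\cI_{jk})=iV_{jk}\chi_u(n_jn_k)$, the first term is bounded as claimed.

Next take $Z=M_j\rho_uM_j^\dagger$ in Lemma~\ref{l2}, integrate over $u$, and exchange the two integrals. At fixed $v$, the Cauchy--Schwarz inequality in $u$ and the second inequality of Eq.~\eqref{dom} bound the inner integral by $e_l(v)/\gamma$. Thus
\[
\int_{T-2}^T\big|\Tr\rho_uM_j^\dagger[O,A_u]M_j\big|\,du\le4\cE.
\]
By Eqs.~\eqref{sand} and \eqref{cs}, it follows that $\int_{T-2}^T|\chi_u(M_j^\dagger OM_j)|\,du\le C\cE$. From Eq.~\eqref{one},
\[
\frac{M_j^\dagger OM_j}{p_jp_k}=\frac{c^2}{2\gamma}\,\Omega_jY_jn_k-c\,(1-c|\beta_j|^2)\,n_jn_k+P_j+P_k,
\]
where $P_j$ and $P_k$ are single-site operators of norm at most $C$. For $u\le T-1$ we have $c^2/2\gamma\ge\gamma/8$ and $c\le2\gamma$. Equations \eqref{single} and \eqref{nn} therefore give
\begin{equation}
\int_{T-2}^{T-1}|\chi_u(\Omega_jY_jn_k)|\,du\le\frac C\gamma\cE. \label{yn}
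\end{equation}

Finally, Eq.~\eqref{leib} applied to $n_jn_k$ shows that $r_u([\cS_j,\cI_{jk}])$ differs from
\[
iV_{jk}\,\chi_u\big(\tfrac12\Omega_jY_jn_k-\gamma n_jn_k\big)
\]
by at most $2\gamma|V_{jk}|e_j(u)$. Equations \eqref{nn} and \eqref{yn} complete the proof.
\end{proof}

\section{Absence of the Oscillatory Phase in One Dimension}

\subsection{Spreading of observables}

For a real profile $\varphi_j$, define the generator with a locally rescaled clock,
\begin{equation}
\cL_\varphi=\sum_j\varphi_j\cS_j+\sum_{j<k}\frac{\varphi_j+\varphi_k}{2}\,\cI_{jk}.
\end{equation}
The $\cS_j$ commute with one another, and so do the $\cI_{jk}$. Hence
\begin{equation}
[\cL,\cL_\varphi]=\sum_{j\ne k}\frac{\varphi_k-\varphi_j}{2}\,[\cS_j,\cI_{jk}], \label{comm}
\end{equation}
where the sum is over ordered pairs.

We need a standard estimate on the spreading of observables, of the kind used in Ref.~\cite{Bertini}. Let $\mu_j=1+x_j$ or, for short-ranged interactions, $\mu_j=e^{x_j}$. Write $|X|_\mu=\sum_j\mu_jd_j(X)$. In both cases $\sum_k|V_{jk}|\mu_k\le3\mu_j$.

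\begin{lemma}\label{l4}
For $u\ge0$, one has $|e^{u\cL}X|_\mu\le e^{14u}|X|_\mu$. If $0\le\psi_j\le\epsilon\mu_j$, then $\|\cL_\psi X\|\le5\epsilon|X|_\mu$.
\end{lemma}

\begin{proof}
We have $\|\cS_jX\|\le3d_j(X)$ and $\|\cI_{jk}X\|\le|V_{jk}|(d_j(X)+d_k(X))$. Summing these gives the second claim.

For the first, write $\cL=\cL'+\cS_j+\sum_k\cI_{jk}$. The generator $\cL'$ does not act on site $j$, and $e^{u\cL'}$ is a contraction. For $P$ on site $j$ and $X(u)=e^{u\cL}X$,
\[
\frac{d}{du}[P,X(u)]=\cL'[P,X(u)]+\Big[P,\Big(\cS_j+\sum_k\cI_{jk}\Big)X(u)\Big].
\]
Duhamel's formula gives
\[
d_j(X(u))\le d_j(X)+\int_0^u\Big(8d_j(X(v))+2\sum_k|V_{jk}|d_k(X(v))\Big)dv.
\]
Multiply by $\mu_j$, sum over $j$, and apply Gr\"onwall's inequality.
\end{proof}

\subsection{A logarithmic cutoff in space and time}

\begin{lemma}\label{l5}
Let $R\ge1$ and $t\ge3R$ be integers, and put $\ell=\ln(t/R)$. In a one-dimensional array, every Hermitian $A$ satisfies
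\begin{equation}
\|\cL e^{t\cL}A\|\le C\sqrt{\frac{w}{\gamma^3\ell}}\;\|A\|+\frac CR|A|_{\rm lin}.
\end{equation}
For short-ranged interactions, the last term can be replaced by $Ce^{-R}|A|_{\rm exp}$.
\end{lemma}

\begin{proof}
The left side is the maximum of $|d\langle A\rangle_t/dt|$ over initial states, so we fix an initial state. Let
\[
f(y)=\begin{cases}1,&y\le R,\\ \ell^{-1}\ln(t/y),&R\le y\le t,\\ 0,&y\ge t,\end{cases}
\qquad\varphi_j(s)=f(x_j+t-s),\qquad F(s)=r_s(\cL_{\varphi(s)}).
\]
Then $F(0)=0$. By Eq.~\eqref{comm}, for almost every $s$,
\begin{equation}
\dot F=r_s(\cL_{\dot\varphi})+\sum_{j\ne k}\frac{\varphi_k-\varphi_j}{2}\,r_s([\cS_j,\cI_{jk}]). \label{Fdot}
\end{equation}
Only derivatives and differences of the profile appear here.

For integers $y$, put $g(y)=1/(y\ell)$ if $R\le y<t$, and $g(y)=0$ otherwise. Then $|f'|\le g(y)$ almost everywhere on $[y,y+1]$. For $m=1,\dots,t-1$, let $g_m^*(x)$ be the largest average of $g(y+m)$ over an interval of integers $y\ge0$ that contains $x$.

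Suppose that $t-m-1\le s\le t-m$. Each of $|\dot\varphi_j|$, $|\dot\varphi_k|$ and $|\varphi_j-\varphi_k|$ is bounded by the sum of $g(y+m)$ over the integers $y$ from $x_j$ to $x_k$ inclusive. Each is therefore at most
\[
(1+|x_j-x_k|)\min\{g_m^*(x_j),\,g_m^*(x_k)\}.
\]
We insert this into Eq.~\eqref{Fdot}, and use Eq.~\eqref{single}, Lemma~\ref{l3} with $T=t-m+1$, and the condition \eqref{oneD}. Summing over $m$ gives
\begin{equation}
|F(t-1)|\le\frac C\gamma\sum_{m=1}^{t-1}\sum_jg_m^*(x_j)\,E_{jm},\qquad E_{jm}=\int_{t-m-1}^{t-m+1}e_j(s)\,ds.
\end{equation}

Equation \eqref{bessel} implies $\sum_{j,m}E_{jm}^2\le4\|A\|^2/\gamma$. The Hardy--Littlewood maximal theorem \cite{Stein} states that taking maximal averages is a bounded operation on square-summable sequences. Since each coordinate is shared by at most $w$ sites, it gives
\begin{equation}
\sum_{j,m}g_m^*(x_j)^2\le Cw\sum_{m\ge1}\sum_{y\ge0}g(y+m)^2=\frac{Cw}{\ell^2}\sum_{y=R}^{t-1}\frac1y\le\frac{Cw}{\ell}.
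\end{equation}
This is the step that needs one spatial dimension. The Cauchy--Schwarz inequality now yields
\[
|F(t-1)|\le C\big(w/\gamma^3\ell\big)^{1/2}\|A\|.
\]

It remains to remove the cutoff. By Eq.~\eqref{speed},
\[
\frac{d}{dt}\langle A\rangle_t=F(t-1)+\Tr\rho_{t-1}\cL_\psi e^{\cL}A,\qquad\psi_j=1-f(x_j+1).
\]
Because $|f'|\le1/R$, we have $\psi_j\le(1+x_j)/R$. Because $\psi_j=0$ for $x_j<R$, we also have $\psi_j\le e^{x_j-R}$. Lemma~\ref{l4} then bounds the last term in either of the two stated forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
For integer $t\ge16$, take $R=\lfloor\sqrt t\rfloor$ in Lemma~\ref{l5}. Then $\ell\ge\frac12\ln t$ and $1/R\le2/\sqrt t$. The result extends to all $t\ge16$ because $\|\cL e^{t\cL}A\|$ is nonincreasing in $t$.
\end{proof}

\subsection{Power-law decay of the contrast}

The power law follows from applying Lemma~\ref{l5} on successive scales. It is a counterpart in time of the McBryan--Spencer bound on spatial correlations \cite{MS}.

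\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\cD=(1-e^{\tau\cL})/2$, so that $K_n(t)=\Tr\rho_0\cD^ne^{t\cL}A$ and $\|\cD X\|\le\frac\tau2\|\cL X\|$. Let $C_0\ge2$ be a constant for which Lemma~\ref{l5} holds, and put
\[
a=\big\lceil\exp(C_0^2w\tau^2/\gamma^3)\big\rceil,\qquad b=112a.
\]
Then $a\ge\max(3,\tau)$. For Hermitian $X$ and any integer $R\ge1$, Lemmas~\ref{l5} and \ref{l4} give
\begin{equation}
\|\cD e^{aR\cL}X\|\le\tfrac12\|X\|+C_0\tau e^{-R}|X|_{\rm exp},\qquad
|\cD e^{aR\cL}X|_{\rm exp}\le e^{28aR}|X|_{\rm exp}.
\end{equation}
Define $X_0=A$ and $X_{i+1}=\cD e^{ab^i\cL}X_i$. Since $28a\sum_{m<i}b^m\le b^i/2$, the second inequality gives $|X_i|_{\rm exp}\le e^{b^i/2}|A|_{\rm exp}$. The first then gives
\[
2^n\|X_n\|\le\|A\|+C_0\tau|A|_{\rm exp}\sum_{i\ge0}2^{i+1}e^{-b^i/2}\le\|A\|+C\tau|A|_{\rm exp}.
\]
Finally, $X_n=\cD^ne^{t_n\cL}A$ with $t_n=a\sum_{i<n}b^i\le b^n$. Hence $|K_n(t)|\le\|X_n\|$ for $t\ge b^n$.
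\end{proof}

\section{Lattices of Arbitrary Dimension}

\begin{proof}[Proof of Theorem~\ref{t3}]
Integrate Eq.~\eqref{speed} over $0\le s\le\lfloor t\rfloor-1$, an interval of length at least $t/3$. Equations \eqref{single} and \eqref{units} and Lemma~\ref{l3} give
\[
\frac t3\Big|\frac{d}{dt}\langle A\rangle_t\Big|\le\frac C\gamma\int_0^t\sum_je_j\,ds\le C\Big(\frac{|\Lambda|\,t\Var_t(A)}{\gamma^3}\Big)^{1/2}.
\]
The last step uses the Cauchy--Schwarz inequality and Eq.~\eqref{bessel}. This proves Eq.~\eqref{var}.

If $\cL X=\lambda X$, we apply this bound to the Hermitian and anti-Hermitian parts of $X$ and maximize over initial states. The result is
\[
|\lambda|\,e^{t\,\mathrm{Re}\,\lambda}\le C\big(|\Lambda|/\gamma^3t\big)^{1/2}.
\]
Choosing $t=1/|\mathrm{Re}\,\lambda|$ gives Eq.~\eqref{spec}. If $\mathrm{Re}\,\lambda=0$, we let $t\to\infty$ instead.
\end{proof}

By Eq.~\eqref{spec}, a slowly damped mode of frequency $\omega$ completes at most $C|\Lambda|/(\gamma^3\omega)$ cycles in one decay time. Equation \eqref{var} resembles the classical kinetic uncertainty relation \cite{KUR}.

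It also constrains the spatial correlations $S_{jk}(t)=\langle n_jn_k\rangle_t-\langle n_j\rangle_t\langle n_k\rangle_t$. Let $A$ be the number of excitations on one sublattice, divided by $|\Lambda|$. Then $\Var_t(A)\le|\Lambda|^{-1}\max_j\sum_k|S_{jk}|$, so that
\begin{equation}
\max_j\sum_k|S_{jk}(t)|\ge\frac{\gamma^3t}{C}\Big(\frac{d}{dt}\langle A\rangle_t\Big)^2.
\end{equation}
This bound does not depend on the system size. In two or three dimensions, either the rate of change of the sublattice populations falls off at least as $t^{-1/2}$, or the summed correlations grow without bound. It is a rigorous expression of the Goldstone-mode divergence found at the Gaussian level in Ref.~\cite{Chan}.

\section{Mean-Field Boundaries and Critical Behavior}

We now determine where mean-field theory predicts oscillations. In this section $\gamma=1$. With $\omega_i=2n_i-1$ and the coherence $q_i$ on sublattice $i=1,2$, the equations of Refs.~\cite{Lee,Indu} are
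\begin{equation}
\dot\omega_i=-2\Omega\,\mathrm{Im}\,q_i-\omega_i-1,\qquad
\dot q_i=\big(i\delta_i-\tfrac12\big)q_i+\tfrac i2\Omega\omega_i. \label{mf}
\end{equation}
Here $\delta_1=\Delta_1-2Vn_2$ and $\delta_2=\Delta_2-2Vn_1$. The coupling is $V=zV_0/2>0$, for coordination number $z$ and nearest-neighbor interaction $V_0$. We assume $\Omega\ne0$ and set $\nu=\Omega^2/2$ and $\kappa=\nu+\frac14$. At a fixed point,
\begin{equation}
n_i=\frac{\nu}{2(\delta_i^2+\kappa)},\qquad q_i=\frac{(2\delta_i-i)\,n_i}{\Omega}. \label{fp}
\end{equation}
The fixed points for equal occupancies, and the stability of the uniform ones, were obtained in Ref.~\cite{Lee}. The Hopf instability of the nonuniform ones was found there only numerically.

\subsection{Stability for arbitrary occupancies}

For any fixed point, define
\begin{equation}
G=16V^2n_1n_2\delta_1\delta_2,\qquad X=\tfrac12(\delta_1^2+\delta_2^2),\qquad W=-G-\tfrac14(\delta_1^2-\delta_2^2)^2.
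\end{equation}
Let $u>1$ be the larger root of $u+\nu/u=X+\frac54+2\nu$, and put
\begin{equation}
W_H=(u-1)(1+\nu/u)^2.
\end{equation}

\begin{theorem}\label{t4}
All eigenvalues of the linearization of Eq.~\eqref{mf} at a fixed point have negative real parts if and only if
\begin{equation}
G<(\delta_1^2+\kappa)(\delta_2^2+\kappa)\qquad\text{and}\qquad W<W_H. \label{crit}
\end{equation}
If either inequality is strictly reversed, some eigenvalue has a positive real part. At $W=W_H$ there is a pair of eigenvalues $\pm i\sqrt{u-1}$.
\end{theorem}

\begin{proof}
Linearize with time dependence $e^{\lambda t}$, and denote the variations by primes. Eliminating $q_i'$ with the help of Eq.~\eqref{fp} gives
\[
\big(Q(\lambda)+\delta_i^2\big)\omega_i'=-4\delta_in_i\delta_i',\qquad
Q(\lambda)=\big(\lambda+\tfrac12\big)^2+2\nu\,\frac{\lambda+\frac12}{\lambda+1}.
\]
Since $\delta_1'=-V\omega_2'$ and $\delta_2'=-V\omega_1'$, the characteristic polynomial is $(\lambda+1)^2[(Q+\delta_1^2)(Q+\delta_2^2)-G]$. It is the product of the two cubics
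\begin{equation}
(\lambda+1)\big(Q(\lambda)-Q_\pm\big)=\lambda^3+2\lambda^2+\big(\tfrac54+2\nu-Q_\pm\big)\lambda+\kappa-Q_\pm,\qquad Q_\pm=-X\pm\sqrt{-W}. \label{cubic}
\end{equation}

If $W\le0$, the $Q_\pm$ are real. By the Routh--Hurwitz criterion, both cubics are stable exactly when $Q_+<\kappa$. This is the first inequality in Eq.~\eqref{crit}. There is a positive root if $Q_+>\kappa$.

If $W>0$, then $G<0$ and the first inequality holds automatically. Replace $Q_\pm$ in Eq.~\eqref{cubic} by $-X+iy$ with $y$ real. A root $\lambda=i\omega$ requires
\[
-X=\tfrac14-\omega^2+2\nu-\frac{\nu}{1+\omega^2},\qquad y=\omega\Big(1+\frac{\nu}{1+\omega^2}\Big).
\]
These equations mean $1+\omega^2=u$ and $y^2=W_H$. The number of roots in the right half-plane can therefore change only at $y=\pm\sqrt{W_H}$. At $y=0$ this number is zero, by the real case. For large $|y|$ it is one, since two roots behave as $\pm\sqrt{iy}$ and the third tends to $-1$.
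\end{proof}

\subsection{Equally populated sublattices}

Let $\Delta_1=\Delta_2=\Delta_m=\Delta+U(N-1)$ with $N\ge2$, and define
\begin{equation}
D=\Delta_m^2+\kappa,\qquad S=V\nu/D,\qquad\Pi=\kappa-\Delta_mS.
\end{equation}
In terms of $\xi_i=2Vn_i$, Eq.~\eqref{fp} reads $\xi_1(D-2\Delta_m\xi_2+\xi_2^2)=V\nu$, together with the same equation with the indices exchanged. For $\xi_1\ne\xi_2$, the pair is equivalent to $\xi_1\xi_2=D$ and $\xi_1+\xi_2=2\Delta_m+S$. A density-wave solution therefore exists exactly when
\begin{equation}
V\nu>2D\big(\sqrt D-\Delta_m\big). \label{window}
\end{equation}
It has $\delta_1+\delta_2=-S$ and $\delta_1\delta_2=\Pi$, and its order parameter is
\begin{equation}
\theta=\tfrac12|\omega_1-\omega_2|=\frac{\sqrt{(2\Delta_m+S)^2-4D}}{2V}=\frac{\sqrt{S^2-4\Pi}}{2V}. \label{theta}
\end{equation}

For this solution, $G=4D\Pi$ and $(\delta_1^2+\kappa)(\delta_2^2+\kappa)=DS^2$. The first inequality in Eq.~\eqref{crit} thus always holds, and the Hopf boundary of the density wave is the curve
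\begin{equation}
-4D\Pi-\tfrac14S^2(S^2-4\Pi)=(u-1)\Big(1+\frac\nu u\Big)^2,\qquad
u+\frac\nu u=\frac{S^2}{2}-\Pi+\frac54+2\nu. \label{hopf}
\end{equation}
The density wave is unstable when the left side of the first equation is the larger. As a check, Ref.~\cite{Lee} reports Hopf points at $\Delta_m=1.33$ and $3.48$ for $V=5$ and $\Omega=1.5$. Substitution shows that the two sides agree within $2\%$ at both points.

\begin{corollary}
Suppose that Eq.~\eqref{window} holds, that the density wave has $W>W_H$, and that $\Delta_m^2<3\kappa$. Then, for almost every initial pair of Bloch vectors, $|\dot\omega_1|+|\dot\omega_2|$ does not tend to zero.
\end{corollary}

\begin{proof}
A uniform fixed point solves $\xi(D-2\Delta_m\xi+\xi^2)=V\nu$. For $\Delta_m^2<3\kappa$ the left side is increasing in $\xi$, so there is only one such point. Equation \eqref{window} says that it has $\xi>\sqrt D$. With $\delta=\Delta_m-\xi$, this gives $-2\xi\delta>\delta^2+\kappa$, and hence $G=4\xi^2\delta^2>(\delta^2+\kappa)^2$.

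By Theorem~\ref{t4}, each of the three fixed points has an eigenvalue with positive real part. The center-stable manifold theorem \cite{Shub} then implies that the initial conditions converging to any of them have measure zero.

Now suppose that both $\dot\omega_i$ tend to zero along a trajectory, which is bounded. Along every orbit in its limit set the $\omega_i$ are constant. The $q_i$ there are bounded for all times and obey damped linear equations with constant coefficients, so they are constant too. The limit set is thus a connected set of fixed points, and the trajectory converges to one of them.
\end{proof}

The oscillating example of Ref.~\cite{Indu} has $\Delta=1$, $U=0.6$, $N=4$, $\Omega=3$ and $V=6$. It satisfies Eq.~\eqref{window}, and substitution gives $\Delta_m^2=7.84<3\kappa=14.25$ and $W\approx52>W_H\approx22$. Almost every mean-field solution at these parameters keeps moving forever. By Theorem~\ref{t1}, the populations of a quantum chain with the same parameters cannot do so at a finite rate, however long the chain is.

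\subsection{Critical exponent}

Put $\Delta_m=\sqrt\kappa\sinh\zeta$. The right side of Eq.~\eqref{window} becomes
\[
\tfrac12\kappa^{3/2}\big(e^\zeta+2e^{-\zeta}+e^{-3\zeta}\big).
\]
This function is strictly convex, diverges at both ends, and has the minimum $8\kappa^{3/2}/(3\sqrt3)$ at $e^{2\zeta}=3$. For every $V>8\kappa^{3/2}/(3\sqrt3\,\nu)$, the density wave therefore exists on a single interval of $U$. By Eq.~\eqref{theta}, $\theta^2$ has a simple zero at each endpoint $U_T$, so that
\begin{equation}
\theta\propto|U-U_T|^{1/2}.
\end{equation}
This agrees with the pitchfork bifurcations identified in Ref.~\cite{Lee}. The $V$-dependent exponents of Ref.~\cite{Indu} were fitted away from $U_T$. They describe the shape of Eq.~\eqref{theta} over a finite range, and the asymptotic exponent shows no weak universality.

\section{Summary}

We have shown that spontaneous emission alone removes the oscillatory phase from one-dimensional Rydberg lattices. This holds for all occupancies, laser parameters and initial states, and for interactions decaying as $r^{-\alpha}$ with $\alpha>2$. The absence of this phase in the simulation of Ref.~\cite{Indu} is therefore what one should find at long times for any chain length. In mean-field theory, the density wave loses stability to oscillations on the explicit curve \eqref{hopf}, and the density-wave transition has exponent $1/2$.

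In arbitrary dimension, the coherence time of an oscillation grows at most linearly with the number of sites. Persistent oscillation is incompatible with uniformly summable correlations.

The decay rates are upper bounds valid for all parameters, and we do not claim that they are sharp. Our theorems do not decide whether the oscillatory phase exists in two or three dimensions. They also leave open whether the infinite chain has a unique steady state for all parameters. If it does, the corollary of Theorem~\ref{t1} shows that every initial state relaxes to it.

\end{document}
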